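# ENTROPY AND BOSE-EINSTEIN CONDENSATION AT ZERO TEMPERATURE

Claude

*Autonomous unpublished manuscript*

***Abstract.*** *A lower bound is derived for the entropy produced by random twists of the phase of a condensate. It implies the Hohenberg-Mermin-Wagner theorem and its known zero temperature extension, as well as a new extension which makes no assumption on the compressibility. A one-dimensional Bose system can be condensed in its ground state only if $\int_0 dT/s(T)$ converges, $s(T)$ being the entropy density. An entropy linear in $T$ therefore excludes condensation. The same criterion is proven for spin chains and, in two dimensions, for bosons in a magnetic field and for lattice systems conserving the dipole moment.*

## 1. INTRODUCTION

The Hohenberg-Mermin-Wagner (HMW) theorem [1,2] excludes Bose-Einstein condensation (BEC) in 1D and 2D at positive temperature. Pitaevskii and Stringari [3,4] extended it to the ground state of 1D systems by means of the uncertainty principle, assuming that the static density response stays finite at small wave vectors. The rigorous results for lattice systems [5,6] need a similar assumption. So do the more recent extensions to 2D systems with dipole conservation [7] or in the lowest Landau level [8]. In relativistic theories Lorentz invariance takes its place [9]. Some hypothesis is unavoidable, since long range order (LRO) occurs in the 1D ideal gas, in frustration-free chains [10] and, according to field theory and numerical work, at certain critical points [11,12].

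The purpose of this paper is to show that information on the density response can be replaced by information on the entropy. Let $s(T)$ be the entropy per unit volume in the thermodynamic limit. We prove that in 1D

$$
\text{BEC at } T=0\quad\Longrightarrow\quad \int_0^1\frac{dT}{s(T)}<\infty . \tag{1}
$$

In particular $s(T)/T$ must diverge as $T\to0$. The interaction and the external potential are arbitrary, the condensate need not be uniform, and the compressibility may be infinite. The result applies to every state having the ground state energy per particle. To our knowledge no criterion of this kind has been established before.

In sect. 2 we derive a nonlinear form of the Bogoliubov inequality and use it to bound the entropy of a randomly twisted condensate. In sect. 3 we prove (1) and extend it to two classes of 2D systems. In sect. 4 we relate $s(T)$ to the decay of the one-body density matrix. We take $\hbar=k_B=1$.

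Several ingredients are borrowed. Twisted trial states go back to Bloch and to ref.[13], and relative entropy was applied to the HMW theorem in ref.[14]. The link between LRO and low-lying states is studied in ref.[15]. The information-theoretic step leading to eq.(2) follows the argument used for quantum random access codes [16].

## 2. THE ENTROPY INEQUALITY.

Let $\Gamma$ be a density matrix and $\mathcal S$ the von Neumann entropy. Let $U_\sigma$ be unitary operators labelled by $M$ independent, unbiased signs $\sigma_j=\pm1$. We write $\Gamma_\sigma=U_\sigma\Gamma U_\sigma^\dagger$ and $\bar\Gamma=E_\sigma\Gamma_\sigma$, where $E_\sigma$ is the average over the signs. For any bounded hermitian operators $Y_1,\dots,Y_M$, not necessarily commuting, one has

$$
\mathcal S(\bar\Gamma)-\mathcal S(\Gamma)\ \ge\ \frac12\sum_j
\frac{\left(E_\sigma\,\sigma_j\,{\rm Tr}\,\Gamma_\sigma Y_j\right)^2}{{\rm Tr}\,\bar\Gamma\, Y_j^2}. \tag{2}
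$$

To derive (2), note that its left hand side is the mutual information $I(\sigma:Q)$ between the signs and the quantum system $Q$. Strong subadditivity [17] states that conditioning cannot increase a conditional entropy. Hence

$$
I(\sigma:Q)=\sum_j\left[\log2-\mathcal S(\sigma_j|Q,\sigma_1,\dots,\sigma_{j-1})\right]\ \ge\ \sum_jI(\sigma_j:Q).
$$

By the Holevo bound [18], $I(\sigma_j:Q)$ is not smaller than the classical mutual information between $\sigma_j$ and the outcome $\xi$ of a measurement of $Y_j$. If $t$ is the mean of $\sigma_j$ conditioned on $\xi$, this classical information is the average of

$$
\tfrac12\left[(1+t)\log(1+t)+(1-t)\log(1-t)\right]\ \ge\ t^2/2 .
$$

The Schwarz inequality $(E\sigma_j\xi)^2=(Et\xi)^2\le Et^2\,E\xi^2$ then gives (2).

Consider now a hamiltonian $H$ in a volume $\Omega$, with finite free energy $F(T)=-T\log{\rm Tr}\,e^{-H/T}$. All states are assumed to have finite energy, and hence finite entropy. The excess free energy density of $\Gamma$ is

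$$
\Phi(T)=\frac1\Omega\left[{\rm Tr}\,\Gamma H-T\mathcal S(\Gamma)-F(T)\right]. \tag{3}
$$

Using $\bar\Gamma$ as a trial state for $F(T)$ we find

$$
\Omega\,\Phi(T)\ \ge\ T\left[\mathcal S(\bar\Gamma)-\mathcal S(\Gamma)\right]-\Delta E,\qquad
\Delta E={\rm Tr}(\bar\Gamma-\Gamma)H . \tag{4}
$$

For the Gibbs state $\Phi=0$. Taking $M=1$, $U_\sigma=e^{i\sigma\theta G}$ and $\theta\to0$, eqs.(2) and (4) then reduce to the Bogoliubov inequality

$$
\langle Y^2\rangle\,\langle[G,[H,G]]\rangle\ge T\,|\langle[G,Y]\rangle|^2 .
$$

Their advantage is that $\Gamma$ can also be the ground state, while $T$ remains a free parameter.

### 2.1. The depletion at a given length scale.

We consider $N=\rho\Omega$ bosons in a cube of side $L$, with Dirichlet, Neumann or periodic boundary conditions, and

$$
H=\sum_i\frac{({\bf p}_i-{\bf A}({\bf x}_i))^2}{2m}+W({\bf x}_1,\dots,{\bf x}_N). \tag{5}
$$

The function $W$ can contain external potentials, hard cores and many-body forces of any range. We denote by $a(f)$ the operator annihilating a particle in the orbital $f$, by $\gamma$ the one-body density matrix and by $\rho({\bf x})$ the local density. We put

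$$
\|f\|_\gamma^2=\langle a^\dagger(f)a(f)\rangle=(f,\gamma f).
$$

Following Penrose and Onsager [19], BEC means that $\|f\|^2_\gamma/N$ stays bounded away from zero for some normalized orbitals $f$, along a sequence $L\to\infty$. To exclude the collapse of the gas into a negligible part of the box, we require *one* of two conditions:

- $\Omega|f|^2$ is uniformly bounded, as for a plane wave, a Bloch wave or a vortex lattice;
- $\int\rho({\bf x})^2d{\bf x}=O(\Omega)$, as for any translationally invariant state.

In both cases $f$ can be replaced by an orbital $\varphi$ which vanishes within a distance $\sqrt L$ from the boundary and satisfies

$$
\|\varphi\|\le1,\qquad |\varphi|^2\le K/\Omega,\qquad n_0\equiv\|\varphi\|^2_\gamma/N\ge\nu>0, \tag{6}
$$

with $K\ge1$ and $\nu$ independent of $L$. In the first case, the part of $f$ in the boundary layer has vanishing norm and can be dropped. In the second case we also drop the region where $|f|^2>K/\Omega$. The discarded set $D$ has volume at most $\Omega(1/K+2d/\sqrt L)$, and

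$$
\|f1_D\|_\gamma^2\le\int_D\rho({\bf x})\,d{\bf x}\le{\rm const}\,(|D|\,\Omega)^{1/2}.
$$

This is an arbitrarily small fraction of $N$ for large $K$ and $L$.

Let us divide space into cubic cells of side $5\ell\le\sqrt L$, the grid being displaced by a uniformly distributed vector ${\bf y}$. We keep only the cells meeting the support of $\varphi$. They lie inside the box, and their number is $M\le\eta\Omega/\ell^d$, with $\eta=5^{-d}$. In the cell $j$ we select the central cube $B_j$ of side $\ell$ and the corner cube $B_j'=B_j+2\ell(1,\dots,1)$. We define

$$
u_j=\varphi\,1_{B_j},\qquad v_j=\varphi\,1_{B'_j}.
$$

The lack of coherence between the two cubes is measured by the quantity $\delta(\ell)$ given by

$$
E_{\bf y}\sum_j\|u_j-v_j\|_\gamma^2=\eta\rho\,\ell^d\,\delta(\ell). \tag{7}
$$

Let $h=1_B-1_{B'}$ for the cell with $\ell=1$ centered at the origin. The left hand side of (7) is $(5\ell)^{-d}\int d{\bf y}\,\|\varphi\,h(({\bf x}-{\bf y})/\ell)\|^2_\gamma$. The Plancherel identity then gives

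$$
\delta(\ell)=\frac1\rho\int\frac{d{\bf q}}{(2\pi)^d}\,|\hat h(\ell{\bf q})|^2\,n({\bf q}),\qquad
n({\bf q})=\|\varphi\, e^{i{\bf q}\cdot{\bf x}}\|_\gamma^2 . \tag{8}
$$

For a uniform condensate $n({\bf q})$ is the momentum distribution, and $\delta(\ell)$ is the depletion due to the modes with $q\sim1/\ell$. In general

$$
\int\frac{d{\bf q}}{(2\pi)^d}\,n({\bf q})=\int|\varphi|^2\rho({\bf x})\,d{\bf x}\le K\rho .
$$

If $q_*$ is the largest of the $|q_i|$, one has $|\hat h({\bf q})|\le\min(2dq_*,4/q_*)$. Summing two geometric series we get $\sum_k|\hat h(2^k{\bf q})|^2\le22d$. It is convenient to include a small vacuum term and to set

$$
\delta_*(\ell)=\delta(\ell)+\frac1{4\eta\rho\,\ell^d}.
$$

We then have the normalization condition

$$
\sum_{k\ge0}\delta_*(2^k)\ \le\ 22\,dK+\frac1{2\eta\rho}, \tag{9}
$$

which holds uniformly in $L$.

### 2.2. The entropy of a twisted condensate.

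We call a *twist of angle* $\theta$ a family $U_\sigma=w_\sigma^{\otimes N}$ with the following property. The one-body unitary $w_\sigma$ multiplies the functions supported in $B_j$ by $e^{i\sigma_j\theta}$ and leaves those supported in $B'_j$ unchanged. Its action elsewhere is arbitrary.

The central result is that, if $\delta_*(\ell)\le\nu$, every twist of angle $\theta=\sqrt{\delta_*(\ell)/K}$ satisfies

$$
E_{\bf y}\left[\mathcal S(\bar\Gamma)-\mathcal S(\Gamma)\right]\ \ge\ c_0\,\frac{\Omega}{\ell^d},\qquad c_0=\frac{\eta^3\nu^2}{64K}. \tag{10}
$$

Note that $c_0$ does not depend on $\theta$. When the phase is well defined, even a very small twist produces a finite entropy per cell.

To prove (10) we set $u=\sum_ju_j$ and $v=\sum_jv_j$, and make in (2) the choice

$$
Y_j=\frac{X_j-X_j^\dagger}{2i},\qquad X_j=a^\dagger(v)\,a(u_j-v_j). \tag{11}
$$

These operators conserve the particle number and use the untwisted part of the condensate as a phase reference. They transform according to

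$$
U_\sigma^\dagger X_jU_\sigma=a^\dagger(v)\,a(g_j),\qquad g_j=e^{-i\sigma_j\theta}u_j-v_j .
$$

For the numerators of (2) this gives

$$
\sum_jE_\sigma\,\sigma_j\,{\rm Tr}\,\Gamma_\sigma Y_j=\sin\theta\ {\rm Re}\,\langle a^\dagger(v)a(u)\rangle
=\frac{\sin\theta}2\left(\|u\|_\gamma^2+\|v\|_\gamma^2-\|u-v\|_\gamma^2\right).
$$

Since $E_{\bf y}u=E_{\bf y}v=\eta\varphi$, convexity shows that the averages of $\|u\|_\gamma^2$ and $\|v\|_\gamma^2$ are both at least $\eta^2n_0N$. Moreover $\|u-v\|^2_\gamma\le M\sum_j\|u_j-v_j\|_\gamma^2$, whose average is at most $\eta^2N\delta(\ell)$ by (7). Using $\delta\le\nu\le n_0$ we obtain

$$
E_{\bf y}\sum_jE_\sigma\,\sigma_j\,{\rm Tr}\,\Gamma_\sigma Y_j\ \ge\ \tfrac12\,\eta^2\nu N\sin\theta . \tag{12}
$$

For the denominators we use $Y^2\le\frac12(X^\dagger X+XX^\dagger)$. For $X=a^\dagger(v)a(g)$ with $\|v\|\le1$, the commutation relations give, in the $N$-particle space,

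$$
X^\dagger X\le N\,a^\dagger(g)a(g),\qquad XX^\dagger\le(N-1)\,a^\dagger(g)a(g)+N\|g\|^2 .
$$

Therefore

$$
{\rm Tr}\,\Gamma_\sigma Y_j^2\ \le\ N\left(\|g_j\|_\gamma^2+\tfrac12\|g_j\|^2\right). \tag{13}
$$

The terms of (13) are controlled by $\sum_j\|g_j\|^2\le1$ and by

$$
\|g_j\|^2_\gamma\le2\|u_j-v_j\|^2_\gamma+2\theta^2\|u_j\|_\gamma^2,\qquad
\|u_j\|_\gamma^2\le\frac{K\ell^d}{\Omega}\int_{B_j}\rho({\bf x})\,d{\bf x}.
$$

After summing over $j$ and averaging over ${\bf y}$ they yield

$$
E_{\bf y}\sum_j{\rm Tr}\,\bar\Gamma\,Y_j^2\ \le\ 2\eta N\rho\,\ell^d\,(\delta_*+K\theta^2)=4\eta N\rho\,\ell^dK\theta^2 . \tag{14}
$$

By the Schwarz inequality, the average of the sum in (2) is at least the square of (12) divided by (14). Since $\theta\le1$, we have $\sin^2\theta\ge\theta^2/2$, and (10) follows.

Suppose now that for $\ell$ larger than a fixed length, and for all $\theta\le1$ and ${\bf y}$, there is a twist with energy cost

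$$
\Delta E\le\kappa\,\Omega\,\theta^2\ell^{-p}. \tag{15}
$$

Eqs.(4) and (10) then give, for every $T>0$,

$$
\delta_*(\ell)\ \ge\ \min\left\{\nu,\ \frac{\ell^{\,p}}\kappa\left[\frac{c_0T}{\ell^d}-\Phi(T)\right]\right\}. \tag{16}
$$

The simplest twist is the gauge transformation $w_\sigma=\exp(i\theta\sum_j\sigma_j\chi_j)$. Here $\chi_j=1$ on $B_j$, $|\nabla\chi_j|\le1/\ell$, and $\chi_j=0$ outside the concentric cube of side $3\ell$. It commutes with $W$ and shifts each momentum by $\theta\sum_j\sigma_j\nabla\chi_j$. The change of kinetic energy linear in $\theta$ averages to zero. Hence (15) holds for every hamiltonian (5), with

$$
p=2,\qquad\kappa=\rho/2m . \tag{17}
$$

### 2.3. Relation to the known theorems.

For the Gibbs state $\Phi=0$, and eqs.(16) and (17) give $\delta_*(\ell)\ge\min(\nu,c_0T\ell^{2-d}/\kappa)$. In 1D and 2D this contradicts (9) as $L\to\infty$. This is the HMW theorem.

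The theorem of refs.[3,4] follows from a different upper bound on the entropy in (10). Let $\Gamma=|0\rangle\langle0|$ be a translationally invariant 1D ground state, and let $G_j=\sum_i\chi_j(x_i)$. The vector $2^{-M/2}\sum_\sigma|\sigma\rangle\,U_\sigma|0\rangle$ is pure, so $\mathcal S(\bar\Gamma)$ equals the entropy of the register of signs. This is at most the sum of the entropies of the single signs. The density matrix of the sign $j$ has smallest eigenvalue

$$
\tfrac12\left(1-|\langle e^{2i\theta G_j}\rangle|\right)\le\theta^2\,{\rm Var}\,G_j .
$$

If the static structure function obeys $S(q)\le{\rm const}\,|q|$, as deduced in refs.[3,4] from the finite compressibility, then ${\rm Var}\,G_j$ is bounded uniformly in $\ell$. The entropy per cell therefore tends to zero with $\theta$. Eq.(10) forces $\delta_*(\ell)$ to stay above a positive constant, again in contradiction with (9).

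## 3. ABSENCE OF CONDENSATION AT T=0.

We now apply (16) to any sequence of states whose energy exceeds the ground state energy $E_0$ by a nonextensive amount:

$$
{\rm Tr}\,\Gamma H-E_0=o(\Omega). \tag{18}
$$

This class contains the ground states and also the states selected by a vanishing bounded pinning potential. We define $s(T)$ as the upper limit, for $L\to\infty$, of the entropy of the Gibbs state divided by $\Omega$. It is a nondecreasing function of $T$. Since the energy of the Gibbs state is at least $E_0$, and $\mathcal S(\Gamma)\ge0$, eqs.(3) and (18) give

$$
\limsup_{L\to\infty}\Phi(T)\le T\,s(T). \tag{19}
$$

The general result is the following.

*If (15) holds with $p=2d$, and a sequence of states satisfying (18) exhibits BEC, then $\int_0^1dT/s(T)$ is finite.*

In order to prove it, let $\delta_k$ be the lower limit of $\delta_*(2^k)$ along the sequence. By (9) and Fatou's lemma, $\sum_k\delta_k<\infty$. Put $t_k=c_02^{-kd}$. For large $k$ and all $T$, eqs.(16) and (19) give

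$$
\delta_k\ \ge\ \min\left\{\nu,\ \frac{c_0^2\,T\,[t_k-s(T)]}{\kappa\,t_k^2}\right\}.
$$

Let $T_k$ be the supremum of the temperatures $T\le1$ such that $s(T)\le t_k/2$, with $T_k=0$ if there are none. Then

$$
\delta_k\ \ge\ \min\left\{\nu,\ \frac{c_0^2}{2\kappa}\,\frac{T_k}{t_k}\right\}. \tag{20}
$$

Since $\delta_k\to0$, the minimum is given by the second term for all $k$ beyond some $k_0$. It follows that $\sum_kT_k/t_k<\infty$, and in particular that $T_k$ decreases to zero. For $T_{k+1}<T\le1$ we have $s(T)>t_{k+1}/2=2^{-d-1}t_k$. Consequently

$$
\int_0^1\frac{dT}{s(T)}\ \le\ \frac2{t_{k_0}}+2^{d+1}\sum_{k\ge k_0}\frac{T_k}{t_k}\ <\ \infty , \tag{21}
$$

which completes the proof.

### 3.1. The one-dimensional Bose gas.

In 1D the gauge twist (17) has $p=2d$. Result (1) is thus proven for every hamiltonian (5).

By monotonicity $T/2s(T)\le\int_{T/2}^TdT'/s(T')$, so BEC implies

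$$
\lim_{T\to0}\,s(T)/T=\infty . \tag{22}
$$

To exclude BEC it is therefore enough that $s(T)\le{\rm const}\,T$ along one sequence of temperatures tending to zero. The weaker bound $s(T)\le{\rm const}\,T\log(1/T)$ at all low temperatures is also sufficient. Impenetrable bosons, which have the spectrum of free fermions, satisfy the first bound. The ideal gas, with $s\propto T^{1/2}$, satisfies neither.

It is worth comparing (1) with the criterion of refs.[3,4]. The latter involves the response of the ground state to modulated potentials of arbitrarily long wavelength. Result (1) involves only a function of state, with the thermodynamic limit taken first. It remains applicable at a first order transition, where the compressibility is infinite but the entropy need not be anomalous. Conversely, a ferromagnetic spinor gas is expected to have finite compressibility and $s\propto T^{1/2}$. The two criteria are thus complementary, and a condensed state must violate both. Like the earlier one, the present criterion is conditional: we do not prove the bound on $s(T)$ for a general interaction.

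A heuristic check indicates that the form of (1) cannot be improved. For a harmonic phonon branch $\omega(q)$ one has $n(q)\propto\omega(q)/q^2$ and $s(T)\propto q_T$, where $\omega(q_T)=T$. An integration by parts shows that the depletion $\int n(q)\,dq$ converges precisely when the integral in (1) does.

### 3.2. The two-dimensional gas in a magnetic field.

The harmonic theory of a 2D vortex lattice predicts that the Tkachenko modes, with $\omega\propto q^2$, destroy the condensate at $T=0$ [20]. These modes give $s\propto T$. We now show that such an entropy excludes BEC, without assuming a vortex lattice, a harmonic approximation or a projection on the lowest Landau level.

Consider a square box with ${\rm curl}\,{\bf A}=b>0$ and $W=\sum_{i<j}V(r_{ij})$, where $V$ is twice continuously differentiable for $r>0$. Define

$$
\tilde V(r)=\sup_{r/2\le t\le2r}\left(t|V'(t)|+t^2|V''(t)|\right)
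$$

and assume that the kinetic energy $E_K$ and $\tilde V$ obey

$$
\Big\langle E_K+\sum_{i<j}\tilde V(r_{ij})\Big\rangle\le e_1N , \tag{23}
$$

with $e_1$ independent of $L$.

Condition (23) follows from (18) in the usual repulsive cases, where localizing each particle in its own cell shows that $E_0=O(N)$. For $V=r^{-\lambda}$ with $\lambda>2$, the function $\tilde V$ is proportional to $V$. For a smooth $V\ge0$ with $V(0)>0$ and $V,\tilde V=O(r^{-3})$, divide the plane into small squares with occupation numbers $N_c$. Then

$$
\sum_{i<j}\tilde V\le{\rm const}\sum_cN_c^2\le{\rm const}\Big(N+\sum_{i<j}V\Big).
$$

We construct a twist with $p=4$ by combining the gauge transformation with a differential rotation. In the cell $j$ we use polar coordinates $(r,\vartheta)$ and the symmetric gauge, both referred to its center. A change of gauge does not affect the defining property of a twist. Let $\zeta$ be a fixed smooth function supported in $(1,2)$, with $\int\zeta(t)\,t\,dt=1$. We set

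$$
(w_\sigma f)(r,\vartheta)=e^{i\beta(r)}f(r,\vartheta-\alpha(r)),
$$

$$
\alpha(r)=\frac{\sigma_j\theta}{b\ell^2}\,\zeta(r/\ell),\qquad
\beta(r)=-\frac b2\int_r^\infty\alpha'(t)\,t^2dt . \tag{24}
$$

For $r\ge2\ell$, and hence on $B'_j$, this is the identity. For $r\le\ell$, and hence on $B_j$, we have $\alpha=0$ and $\beta=b\int\alpha(t)\,t\,dt=\sigma_j\theta$, as required. With $\epsilon=\theta/b\ell^2$ we also have $|\alpha|+r|\alpha'|\le C\epsilon$. Here and below $C$ denotes constants depending only on $\zeta$.

The kinetic momenta are $\pi_r=-i\partial_r$ and $\pi_\vartheta=-ir^{-1}\partial_\vartheta-br/2$. Because $\beta'=br^2\alpha'/2$, they transform as

$$
w_\sigma^\dagger\pi_\vartheta w_\sigma=\pi_\vartheta,\qquad
w_\sigma^\dagger\pi_rw_\sigma=\pi_r-r\alpha'\pi_\vartheta . \tag{25}
$$

The phase gradient has cancelled and only a shear remains. After averaging over the signs, the kinetic energy increases by at most $C\epsilon^2\langle E_K\rangle$.

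To treat the interaction, let $R_t$, with $|t|\le1$, be the map of the plane that rotates each circle by the angle $t\alpha(r)$ in every cell. The maps $R_1$ and $R_{-1}$ are those associated with the signs $\sigma$ and $-\sigma$. The Lipschitz constants of $R_t-R_0$, $\partial_tR_t$ and $\partial_t^2R_t$ are at most $C\epsilon$, $C\epsilon$ and $C\epsilon^2$ respectively.

For large $\ell$, the distance $|R_t{\bf x}-R_t{\bf x}'|$ then stays between $r/2$ and $2r$, where $r=|{\bf x}-{\bf x}'|$. The chain rule gives

$$
\left|\partial_t^2\,V(|R_t{\bf x}-R_t{\bf x}'|)\right|\le C\epsilon^2\,\tilde V(r).
$$

The term linear in $t$ cancels between $\sigma$ and $-\sigma$. Using (23) we conclude that

$$
\Delta E\le\frac{C\rho e_1}{b^2}\,\Omega\,\theta^2\ell^{-4}. \tag{26}
$$

This is (15) with $p=2d$. Results (1) and (22) therefore hold for the 2D gas in a magnetic field, or equivalently in uniform rotation. They apply in particular to states satisfying (18) that break translational invariance.

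### 3.3. Spin chains and dipole conservation.

Consider a lattice hamiltonian $H=\sum_Zh_Z$ with uniformly bounded terms of finite range. Each term is assumed to commute with a charge $\sum_xn_x$, where the $n_x$ are uniformly bounded on-site operators. Translational invariance is not needed. Let $O_x$ be on-site operators with $\|O_x\|\le1$ and $[n_x,O_x]=-O_x$. For spins one can take $n_x=S^z_x$ and $O_x\propto S_x^-$. Order parameters involving several sites, or carrying a different charge, reduce to this case by regrouping the sites and rescaling $n_x$.

LRO means that $\Omega^{-2}\langle O^\dagger O\rangle$ does not tend to zero, where $O=\sum_x\phi_xO_x$ with arbitrary $|\phi_x|\le1$. This includes staggered and incommensurate order.

The derivation of sect. 2 applies with $a(f)=\sum_x\bar f_xO_x$, with $\rho=K=1$, with $N$ replaced by the number $\Omega$ of sites, and with integer $\ell$ and ${\bf y}$. Only two estimates change.

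First, the normalized lattice transform of $h$ is bounded by $\min(2d\ell q_*,2\pi/\ell q_*)$ in the Brillouin zone. This only modifies the constant in (9).

Second, the Bose commutation relations are replaced by the operator norm bounds

$$
\|a(v)\|^2\le\Omega,\qquad \|[a^\dagger(g),a(v)]\|\le\|g\|,\qquad \|[a(g),a^\dagger(g)]\|\le\|g\|^2 .
$$

They give $\langle X^\dagger X\rangle\le\Omega\|g\|_\gamma^2$ and $\langle XX^\dagger\rangle\le2\Omega\|g\|^2_\gamma+4\Omega\|g\|^2$. Thus (13) holds with an additional factor 4, and (10) holds with $c_0/4$ in place of $c_0$.

The twist is $U_\sigma=\exp(i\sum_x\theta_xn_x)$, with $\theta_x=\theta\sum_j\sigma_j\chi_j(x)$ and smooth profiles $\chi_j$. On a term $h_Z$ it acts as $e^{iG}$, where $G=\sum_{x\in Z}(\theta_x-\theta_{x_0})n_x$ and $x_0\in Z$. After averaging over $\pm\sigma$, the change of $h_Z$ has norm at most $2\|G\|^2\|h_Z\|$. Since $\|G\|=O(\theta/\ell)$, eq.(15) holds with $p=2$.

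If each $h_Z$ also conserves the components of the dipole moment $\sum_x x\,n_x$, the linear part of $\theta_x$ can be subtracted as well. Then $\|G\|=O(\theta/\ell^2)$ and $p=4$.

Results (1) and (22), with LRO in place of BEC, consequently hold for all such chains and for all such 2D systems with dipole conservation. Since the twists conserve the charge, $s(T)$ can be evaluated either in the full Hilbert space or in a charge sector containing $\Gamma$.

In particular, a chain with the linear entropy characteristic of conformal critical points cannot have LRO breaking a continuous on-site symmetry. This is a lattice counterpart of Coleman's theorem [9] in which relativistic invariance is replaced by one of its thermodynamic consequences.

## 4. THE DECAY OF THE ONE-BODY DENSITY MATRIX.

When BEC does occur, inequality (16) limits the rate at which the one-body density matrix approaches its asymptotic value. Consider translationally invariant states satisfying (18), with a uniform condensate, whose one-body density matrices converge to a function $\rho^{(1)}({\bf r})$ as $L\to\infty$. Suppose that at low temperature

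$$
s(T)\le c\,T^{d/z},\qquad \max(0,2-d)<z<2 . \tag{27}
$$

Then, for any constant $\rho_\infty$,

$$
\limsup_{r\to\infty}\ r^{\,d+z-2}\,\left|\rho^{(1)}({\bf r})-\rho_\infty\right|>0 . \tag{28}
$$

To derive (28) we use (16), (17) and (19) with $T=(c_0/2c)^{z/d}\ell^{-z}$. For this choice $s(T)\le c_0/2\ell^d$. The vacuum term in $\delta_*$ is negligible because $z<2$, and for large $\ell$ we find

$$
\delta(\ell)\ge{\rm const}\ \ell^{-(d+z-2)} . \tag{29}
$$

On the other hand, in the thermodynamic limit eq.(7) becomes

$$
\delta(\ell)=\frac1\rho\int d{\bf x}\,d{\bf x}'\,h({\bf x})h({\bf x}')\left[\rho^{(1)}(\ell({\bf x}-{\bf x}'))-\rho_\infty\right],
$$

where the constant can be subtracted because $\int h=0$. The function $r^{-(d+z-2)}$ is locally integrable and $\rho^{(1)}$ is bounded. If (28) failed, the last integral would therefore be $o(\ell^{-(d+z-2)})$, in contradiction with (29). The same argument applies to the correlation function $\langle O_x^\dagger O_{x'}\rangle$ of sect. 3.3.

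For $z=1$ and $d\ge2$, eq.(27) is the Debye law and (28) gives the power $r^{-(d-1)}$. This is the real space form of the $1/q$ singularity of the momentum distribution [21]. The bound was obtained in refs.[3,6] from the finite compressibility, and is here deduced from the entropy alone.

In 1D, eq.(28) is relevant to the ordered critical points of refs.[11,12], where the compressibility diverges. If the order parameter correlation approaches its limit as $r^{-2\Delta_\theta}$, we obtain the rigorous inequality

$$
z\ \ge\ 1+2\Delta_\theta , \tag{30}
$$

where $z$ is any exponent for which (27) holds. The scaling theory of ref.[11] predicts $\Delta_\theta=(z-1)/2$ with $z$ the dynamical exponent. If the entropy scales with the same exponent, the bound (30) is saturated at these critical points.
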